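\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathbb C}
\newcommand{\di}{\partial^{-1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\bf The Hamiltonian Structures of the Short Pulse Equation with Any Number of Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

We prove that the $n$-component short pulse equation with a nondegenerate coupling matrix is bi-Hamiltonian for every $n$, and we determine all its rational Hamiltonian structures and recursion operators. One explicit compatible pair generates them; for the scalar equation it is Brunelli's pair. A local Hamiltonian structure exists only for $n\le2$. With a nonzero degenerate coupling matrix and $n\ge3$, the equation has no Hamiltonian form in this class. An infinite family of local charges in involution is obtained from a zero-curvature formulation.

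\bigskip

Optical pulses that last only a few cycles are not well described by the nonlinear Schr\"odinger equation. For this regime Sch\"afer and Wayne \cite{SW} obtained the short pulse (SP) equation $u_{xt}=u+\frac16(u^3)_{xx}$, whose Lax pair and recursion operator were found by Sakovich and Sakovich \cite{SS}. Dimakis and M\"uller-Hoissen \cite{DM} and Matsuno \cite{Mat} extended it to a field with $n$ components,
\begin{equation}
u_{xt}=u+\tfrac12\big(\langle u,u\rangle u_x\big)_x\,,\qquad \langle a,b\rangle=a^\top Gb\,,\label{sp}
\end{equation}
where $G\ne0$ is a constant symmetric matrix. For $G=I$ and $n=1,2,4$ this is the scalar, the complex and the coupled complex SP equation \cite{Feng}, respectively.

The Hamiltonian approach to integrability asks for two compatible Hamiltonian operators \cite{Magri}. Brunelli \cite{B1,B2} found the pair $\partial$, $\di+u_x\di u_x$ for the scalar equation, and De Sole and Kac \cite{DK} treated it within a rigorous theory of nonlocal brackets. Brunelli and Sakovich \cite{BS} found pairs for $n=2$, including the Yao--Zeng system, in which $G$ has rank one. Popowicz \cite{Pop} found a pair for a four-component system with a different nonlinearity, and listed the other generalized SP equations as an open problem. These works do not determine all the structures, even for $n=1$.

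There is also a geometric precedent. A hodograph transformation relates (\ref{sp}) to a vector sine-Gordon equation \cite{Mat}. The hierarchy of the latter has a Hamiltonian pair written in the curvatures of a parallel frame, due to Sanders and Wang \cite{SaW} and Anco \cite{Anco}. This makes a pair for (\ref{sp}) plausible. However, the frame and the new independent variable are both nonlocal in $u$, so the correspondence does not say which structures (\ref{sp}) has in its own variables.

In this letter we construct a pair for all $n$ and then solve the classification problem: we find every rational Hamiltonian structure, decide which ones are local, and decide for which $G$ the system is Hamiltonian.

Put $\partial=\partial_x$ and
\[
p=u_x\,,\quad v=\tfrac12\langle u,u\rangle\,,\quad \rho=\sqrt{1+\langle p,p\rangle}\,,\quad T=\partial_t-v\partial\,,\quad D=\rho^{-1}\partial\,.
\]
Equation (\ref{sp}) says that $\phi=Tu$ satisfies $\phi_x=u$, so its evolutionary form is
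\begin{equation}
u_t=\di u+vp\,.\label{ev}
\end{equation}
It implies
\begin{equation}
T\di=\di(T-v_x)\,,\qquad T(p)=u+v_xp\,,\qquad T(\rho)=v_x\rho\,,\qquad [T,D]=0\,.\label{rules}
\end{equation}
Independent coordinates on the prolonged equation are $x,t$, the vectors $u,Tu,T^2u,\dots$ and the vectors $p,p_x,p_{xx},\dots$. Let $\F$ be the field of germs of meromorphic functions of finitely many of them, at any fixed point with $\rho\ne0$. Constants are complex. An operator is a matrix of formal series $\sum_{j\le m}a_j\partial^j$ with $a_j\in\F$, so its coefficients may depend on $x$, $t$ and $\di u$. It is \emph{local} if it is a differential operator, and \emph{rational} if its entries are quotients of differential operators.

The linearization of (\ref{ev}) and its negative adjoint are
\[
\ell=T-pu^\top G-\di\,,\qquad \ell^\dagger=T-v_x+Gup^\top-\di\,.
\]
A rational operator $Q$ is a \emph{recursion operator} if $[\ell,Q]=0$. A rational operator $\D$ is a \emph{Noether operator} if
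\begin{equation}
\ell\,\D=\D\,\ell^\dagger\,.\label{noether}
\end{equation}
This is the usual condition that the flow preserve the bracket defined by $\D$ \cite{FF}. A \emph{Hamiltonian structure} of the system is a Noether operator that is Hamiltonian, that is, skew and satisfying the Jacobi identity in the sense of \cite{DK}.

When $\det G\ne0$, a complex linear change of $u$ gives $G=I$. We assume this normalization except where another $G$ is explicitly allowed. Write $(a\wedge b)c=a\langle b,c\rangle-b\langle a,c\rangle$ and define
\begin{equation}
\J\xi=\di\xi+\big(\di(\xi\wedge p)\big)p\,,\qquad
\J_{ij}=\delta_{ij}\Big(\di+\sum_kp_k\di p_k\Big)-p_j\di p_i\,.\label{J}
\end{equation}
The leading term $(\rho^2I-pp^\top)\di$ is invertible. Our two structures are
\begin{align}
\D_1&=\J^{-1}\,,& H_2&=-\frac12\int dx\,\big(\phi\cdot\phi+2v\,\phi\cdot p+v^2\big)\,,\label{first}\\
\D_2&=\di+p\,\di p^\top\,,& H_1&=\int dx\,v\,.\label{second}
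\end{align}
For $n=1$ they reduce to those of \cite{B1}. Since $p\cdot u=v_x$, we have $u_t=\D_2\,\delta H_1/\delta u$. Since $u_t\wedge p=(\phi\wedge u)_x$, we also have
\[
\J u_t=\di(\phi+vp)+v_x\phi-(\phi\cdot p)u=\frac{\delta H_2}{\delta u}\,,
\]
which is $u_t=\D_1\,\delta H_2/\delta u$.

Let $R=\D_2\J=\rho^2\partial^{-2}+\cdots$. For $n=2$ there is also the constant structure $\epsilon=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ of \cite{BS}, and $\J=-\epsilon\D_2\epsilon$. We therefore set
\begin{equation}
\B=\begin{cases}\D_1\,,&n\ne2\,,\\ \epsilon^{-1}\,,&n=2\,,\end{cases}\qquad\qquad N=\D_2\B^{-1}\,.\label{N}
\end{equation}
Thus $N=R$ for $n\ne2$, and $N^2=-R$ for $n=2$. A nonzero polynomial in $N$ has an invertible leading coefficient, so $f(N)$ is a rational operator for every rational function $f\in\CC(z)$.

Following \cite{MN}, we call an operator \emph{weakly nonlocal} if it is a local operator plus a finite sum $\sum a_i\di b_i^\top$. We take $a_i,b_i$ to be functions of finitely many of $u,u_x,\dots$, analytic for all real arguments. We shall prove the following statements.

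\begin{itemize}
\item[(A)] \emph{For every $n$, the operators $\D_1,\D_2$ are compatible Hamiltonian structures of (\ref{ev}). There are infinitely many linearly independent local charges in involution for both.}
\item[(B)] \emph{The recursion operators are exactly $f(N)$, and the Noether operators are exactly $f(N)\B$, with $f\in\CC(z)$. All these Noether operators are Hamiltonian and mutually compatible.}
\item[(C)] \emph{Up to a constant factor, the only local Hamiltonian structure is $\partial$ for $n=1$ and $\epsilon$ for $n=2$. For $n\ge3$ there is no nonzero local structure, and the only weakly nonlocal ones are the multiples of $\D_2$.}
\item[(D)] \emph{If instead $G\ne0$ is singular and $n\ge3$, every Noether operator satisfies $G\D=0$. Hence none of them gives a Hamiltonian form $u_t=\D\,\delta H/\delta u$.}
\end{itemize}

We first check invariance under the flow. Represent $a\di b$ by the kernel $a\bar b$, where a bar denotes evaluation at a second point $\bar x$. The kernels of $\J$ and $\D_2$ are
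\[
k_1=(1+p\cdot\bar p)I-\bar pp^\top\,,\qquad k_2=I+p\bar p^\top\,.
\]
By (\ref{rules}), the commutator with $T$ acts on kernels as $T+\bar T-\bar v_x$. Put $\Delta=u-\bar u$. Using $p^\top k_1=p^\top$ and $k_1\bar p=\bar p$, we find
\begin{align*}
(T+\bar T-v_x-\bar v_x)k_1+up^\top k_1+k_1\bar p\bar u^\top&=\big(\Delta\cdot(\bar p-p)\big)I+\Delta p^\top-\bar p\Delta^\top\,,\\
(T+\bar T)k_2-pu^\top k_2-k_2\bar u\bar p^\top&=\Delta\bar p^\top-p\Delta^\top\,.
\end{align*}
On the other hand, $\di p_i\di=u_i\di-\di u_i$, so $[\di,p_i\di p_j]$ has kernel $\Delta_i\bar p_j-p_i\Delta_j$. The two right-hand sides are therefore the kernels of $[\di,\J]$ and $[\di,\D_2]$. This proves $\ell^\dagger\J=\J\ell$ and $\ell\D_2=\D_2\ell^\dagger$. For $n=2$, the identity $M\epsilon+\epsilon M^\top=(\tr M)\epsilon$ with $M=pu^\top$ gives $\ell\epsilon=\epsilon\ell^\dagger$. Hence every $f(N)$ is a recursion operator and every $f(N)\B$ is a Noether operator.

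For the Jacobi identity we use two theorems of De Sole and Kac \cite[Secs.~5 and 6]{DK}. A skew rational operator $\Sigma$ in fields $q_i$ is called symplectic if its symbol satisfies
\begin{equation}
\sum_{m\ge0}\left(\frac{\partial\Sigma_{ki}(\beta)}{\partial q_j^{(m)}}\alpha^m-\frac{\partial\Sigma_{kj}(\alpha)}{\partial q_i^{(m)}}\beta^m+(-\alpha-\beta-\partial)^m\frac{\partial\Sigma_{ij}(\alpha)}{\partial q_k^{(m)}}\right)=0\label{closed}
\end{equation}
as a Laurent series in $\alpha^{-1},\beta^{-1},(\alpha+\beta)^{-1}$. The theorems are:
\begin{itemize}
\item[(i)] An invertible skew rational operator is symplectic if and only if its inverse is Hamiltonian.
\item[(ii)] If $P_0,P_1$ are compatible rational Hamiltonian operators and $P_0$ is invertible, all finite linear combinations of $(P_1P_0^{-1})^kP_0$, $k\ge0$, are Hamiltonian.
\end{itemize}
Condition (\ref{closed}) is linear in $\Sigma$. When the coefficients are differential polynomials, two further operations preserve it. We may set some fields equal to constants and keep the block of the remaining ones. We may also substitute $q=u_x$ and replace $\Sigma$ by $\partial\Sigma\partial$, which applies $\alpha\beta(\alpha+\beta+\partial)$ to the left-hand side.

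We apply these operations to a current algebra; this is a form of Dirac reduction (compare \cite{DKV}). Let $\mathfrak g\cong so(n+2,\CC)$ consist of the matrices
\[
(W,w)=\begin{pmatrix}W&w\\w^\top&0\end{pmatrix},\qquad W^\top=-W\,,\quad w\in\CC^{n+1}\,,
\]
with the invariant form $\frac12\tr$. In $\CC^{n+1}=\CC\oplus\CC^n$ put
\[
e=(1,0)\,,\qquad \hat a=(0,a)\,,\qquad s=e+\hat p\,,
\]
and let $\pi=(-p\ \ I):\CC^{n+1}\to\CC^n$. Then $\pi s=0$ and $\pi\di\pi^\top=\D_2$. The map $A=\operatorname{ad}(0,s)$ is $A(W,w)=(s\wedge w,-Ws)$, so it exchanges the two summands of $\mathfrak g$. On the second summand $A\di A$ is
\begin{equation}
w\longmapsto-\big(\di(s\wedge w)\big)s=\pi^\top\J\pi w\,.\label{AA}
\end{equation}
The equality holds because both operators are skew, annihilate all multiples of $s$, and have lower $n\times n$ block $\J$.

For a $\mathfrak g$-valued field $q$ and a constant $\lambda$, the current algebra operator $\partial-\lambda\operatorname{ad}q$ is Hamiltonian. Its inverse has differential polynomial coefficients and is symplectic by (i). Restrict this inverse to $q=(0,s)$ and put $p=u_x$. The result is the $n\times n$ block of
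\[
\partial(\partial-\lambda A)^{-1}\partial=\partial+\sum_{k\ge1}\lambda^kA(\di A)^{k-1}\,.
\]
Odd $k$ do not contribute to this block. By (\ref{AA}), it equals
\[
\partial+\sum_{j\ge0}\lambda^{2j+2}\J R^j=\partial+\lambda^2(\D_1-\lambda^2\D_2)^{-1}\,.
\]
Subtracting the symplectic operator $\partial$ and applying (i), we see that $\D_1-z\D_2$ is Hamiltonian for all $z\ne0$. The Jacobi identity is quadratic in $z$, so $\D_1$ and $\D_2$ are Hamiltonian and compatible.

For $n=2$, repeat the argument with $\mathfrak g=\CC^3$ and the cross product. Now $A=s\times{}=\pi^\top\epsilon\pi$, and the block is $\partial+\lambda(\epsilon^{-1}-\lambda\D_2)^{-1}$. Thus $\B,\D_2$ form a compatible pair for every $n$. By (ii), $g(N)\B$ is Hamiltonian for every polynomial $g$. Apply (ii) again to $P_0=g(N)h(N)\B$ and $P_1=g(N)\B$, with $g,h$ nonzero polynomials. The term $k=2$ is $(g/h)(N)\B$. All the operators $f(N)\B$ are therefore Hamiltonian, and they are compatible because they form a vector space.

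To show that there are no others, we need to control leading coefficients. The following lemma does this with a characteristic Lie algebra, a tool that goes back to \cite{LSS}. In it $G\ne0$ is arbitrary, and $\CC^{n+1}$ carries the form $1\oplus G$. Put $\tau=s/\rho$ and $\Omega=\hat u\wedge e$. From (\ref{rules}),
\begin{equation}
\langle\tau,\tau\rangle=1\,,\quad T\tau=\Omega\tau\,,\quad D\Omega=\tau\wedge e\,,\quad (T-pu^\top G)\,\pi=\pi\,(T-\Omega)\,.\label{tau}
\end{equation}
Thus $\pi$ identifies $\tau^\perp$, equipped with $T-\Omega$, with $\CC^n$, equipped with $T-pu^\top G$. A matrix $\xi$ acts on tensors as a derivation, written $\xi\cdot\theta$.

\medskip
\noindent{\bf Lemma.} \emph{Let $\theta$ be a tensor on $\CC^{n+1}$ with components in $\F$, and suppose that $T\theta=\Omega\cdot\theta$. Then $(a\wedge b)\cdot\theta=0$ for all $a,b\in\tau^\perp$. If $\theta$ is a scalar, it is constant.}
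\medskip

\noindent\emph{Proof.} We work near a point where $\theta$ is analytic. If $\theta$ depended on $T^ku$, with $k\ge0$ maximal, then $T\theta$ would depend on $T^{k+1}u$ and $\Omega\cdot\theta$ would not. So $\theta$ depends only on $x,t$ and the jets of $p$. We describe these jets by the vectors $\tau_k=D^k\tau$, subject to $\langle\tau,\tau\rangle=1$ and its derivatives. Since $T\tau_k=D^k(\Omega\tau)$, on such functions
\[
T=\frac{\partial}{\partial t}-v\frac{\partial}{\partial x}+V_\Omega+Y_e\,,
\]
where
\begin{equation}
V_\xi\tau_k=\xi\tau_k\,,\qquad Y_a\tau_k=\sum_{j=1}^k\binom kj(\tau_{j-1}\wedge a)\tau_{k-j}\,.\label{fields}
\end{equation}
The terms of degree two, one and zero in $u$ give, respectively,
\[
\frac{\partial\theta}{\partial x}=0\,,\qquad V_\xi\theta=\xi\cdot\theta\quad(\xi=\hat a\wedge e)\,,\qquad \frac{\partial\theta}{\partial t}+Y_e\theta=0\,.
\]
The middle relation is preserved under commutators, and $[\hat a\wedge e,\hat b\wedge e]=\hat b\wedge\hat a$. It therefore holds for all $\xi=a\wedge b$ with $a,b\in\CC^{n+1}$.

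If a vector field annihilates $\theta$, so does its commutator with $V_\xi$. Formula (\ref{fields}) gives $[V_\xi,Y_a]=-Y_{\xi a}$. Since $(\hat a\wedge e)e=\hat a$, we obtain $Y_{\hat a}\theta=0$. Since $(\hat a\wedge e)\hat b=-\langle a,b\rangle e$ and $G\ne0$, we then obtain $Y_e\theta=0$. Hence $\theta$ is independent of $t$, and $Y_a\theta=0$ for every $a$.

The fields $Y_a$ do not move $\tau$, so we may fix its value. Let $y_k$, $k\ge1$, be the projection of $\tau_k$ on $\tau^\perp$, and give it weight $k$. The $y_k$ are coordinates: the constraints express $\langle\tau,\tau_k\rangle$ as a polynomial in them, of weight $k$ and with no linear term. Each $Y_a$ is a polynomial vector field that lowers weight by one. For $b\in\tau^\perp$, (\ref{fields}) gives
\[
Y_by_1=-b\,,\qquad Y_\tau y_1=0\,,\qquad Y_\tau y_k=y_{k-1}+O(y^2)\quad(k\ge2)\,.
\]
The field $Z_k=(\operatorname{ad}Y_\tau)^{k-1}Y_b$ annihilates $\theta$ and lowers weight by $k$. So $Z_ky_j=0$ for $j<k$, and $Z_ky_k$ is constant. Evaluating at $y=0$, where $Y_\tau$ vanishes, we get $Z_ky_k=-Z_{k-1}y_{k-1}=(-1)^kb$.

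If $y_k$ were the last variable on which $\theta$ depends, the equations $Z_k\theta=0$ for all $b$ would give a contradiction. Thus $\theta$ depends on $\tau$ alone. For $\xi=a\wedge b$ with $a,b\perp\tau$ we have $\xi\tau=0$, so $\xi\cdot\theta=V_\xi\theta=0$ at that point. A scalar $\theta$ is annihilated by all $V_\xi$. These span the tangent space of the quadric $\langle\tau,\tau\rangle=1$, because $(b\wedge\tau)\tau=b$ for $b\perp\tau$. So a scalar $\theta$ is constant. \hfill$\square$
\medskip

Return to $G=I$. As in the symmetry approach \cite{MSS}, we first solve $[\ell,Q]=0$ in formal series. The leading coefficient of $R$ is scalar, so $R$ has a unique square root $\Lambda=D^{-1}+\cdots$. Its coefficients lie in the ring $\mathcal V=\CC[p,p_x,\dots,\rho^{\pm1}]$. The operators $[\ell,\Lambda]$ and $[N,\Lambda]$ anticommute with $\Lambda$, and comparison of leading terms shows that they vanish.

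Let $Q=qD^m+\cdots$ commute with $\ell$. Then $T(q)=[pu^\top,q]$. By (\ref{tau}) and the Lemma, $q$ corresponds to an endomorphism of $\tau^\perp$ that commutes with $so(\tau^\perp)$. For $n\ne2$ it is a scalar, and the Lemma makes this scalar constant. For $n=2$ the commutant has dimension two. It is spanned by $I$ and the leading coefficient $\rho^{-1}(I+pp^\top)\epsilon$ of $N$. Both satisfy the same equation as $q$, so the coordinates of $q$ in this basis are annihilated by $T$ and are constant.

We can therefore remove the leading term of $Q$ by subtracting a known solution, and continue downwards. This gives
\begin{equation}
Q=g(\Lambda)\quad(n\ne2)\,,\qquad\quad Q=g(\Lambda)+\tilde g(\Lambda)N\quad(n=2)\,,\label{formal}
\end{equation}
where $g,\tilde g$ are formal Laurent series with constant coefficients. In particular, the coefficients of $Q$ lie in $\mathcal V$.

To select the rational solutions we use a version of Kronecker's criterion. A scalar operator $P$ is rational exactly when the negative parts of $P,\partial P,\dots,\partial^MP$ are linearly dependent over the coefficient field for some $M$. This is the vanishing of a family of minors, each a differential polynomial in the coefficients of $P$. For coefficients in $\mathcal V$, rationality thus survives the substitution of any analytic function $p(x)$ with $\rho\ne0$. For constant coefficients, it means that the symbol is a rational function.

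Suppose that $Q$ is rational, and substitute $p=0$ in (\ref{formal}). Then $\Lambda=\di$, and $N=\epsilon\di$ when $n=2$. So $g$ and $\tilde g$ are rational functions. Separating their even and odd parts gives
\[
Q=f_0(N)+f_1(N)\Lambda\,,\qquad f_0,f_1\in\CC(z)\,.
\]
If $f_1\ne0$, then $\Lambda$ is rational. To exclude this, substitute an arc of a circle, $x=\sin y$, $p=(\tan y,0,\dots,0)$. Then $R$ and $\Lambda$ are diagonal, and $\di=\partial_y^{-1}\cos y$. The identity
\begin{equation}
\cos y\;\partial_y^{-1}\cos y+\sin y\;\partial_y^{-1}\sin y=\partial_y(\partial_y^2+1)^{-1}\label{trig}
\end{equation}
gives
\[
R_{11}=\frac1{\cos y}(\partial_y^2+1)^{-1}\cos y\,,\qquad \Lambda_{11}=\frac1{\cos y}(\partial_y^2+1)^{-1/2}\cos y\,.
\]
Conjugation and change of variable preserve rationality, but $(\zeta^2+1)^{-1/2}$ is not a rational function. Hence $f_1=0$. Finally, if $\D$ is a Noether operator, then $\D\B^{-1}$ is a recursion operator. This completes the proof of (B).

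We turn to locality, beginning with $n=1,2$. Here $\B$ has constant coefficients and $C=\B\partial$ is self-adjoint. At $p=0$ we have $N=C^{-1}$, so a local $f(N)\B$ must be a finite sum $\sum_{k\ge0}c_kN^{-k}\B$. Expanding in powers of $p$,
\[
N^{-k}\B=C^k\B-\sum_{\substack{i+j=k+1\\ i,j\ge1}}C^i\,p\,\di p^\top C^j+O(p^4)\,.
\]
The quadratic part of the coefficient of $\di$ in $f(N)\B$ is therefore
\[
-\sum_{k\ge1}c_k\sum_{\substack{i+j=k+1\\ i,j\ge1}}(C^ip)(C^jp)^\top\,.
\]
The first components of the vectors $C^ip$ are independent variables. This expression vanishes only if $c_k=0$ for all $k\ge1$, which proves (C) for $n\le2$.

For $n\ge3$, suppose that $f(R)\D_2$ is weakly nonlocal. Substitute the helix $u=(c\sin x,-c\cos x,0,\dots,0)$ with $c>0$. The third component decouples in $\J$ and $\D_2$. By (\ref{J}) and (\ref{trig}), the $(3,3)$ entry of $f(R)\D_2$ has constant coefficients, with symbol
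\begin{equation}
\sigma(\zeta)=\frac1\zeta\,f\!\left(\frac1{\zeta^2}+\frac{c^2}{\zeta^2+1}\right).\label{helix}
\end{equation}
The kernel of its negative part is $\sum\operatorname{Res}\,e^{\zeta(x-\bar x)}\sigma(\zeta)$, summed over the finite poles. Weak nonlocality supplies a second kernel, which is analytic and $2\pi$-periodic in each variable. The two kernels have the same Taylor series on the diagonal, so they coincide. All finite poles of $\sigma$ must then be simple and lie in $i\mathbb Z$.

A pole of $f$ at infinity would give $\sigma$ a pole of order at least three at $\zeta=0$. If $f$ has a finite pole $z_0$, then $\sigma$ has a pole at each root of the nonconstant polynomial
\[
z_0\zeta^2(\zeta^2+1)-(1+c^2)\zeta^2-1\,.
\]
A given $\zeta$ is a root for at most one $c>0$, so we can choose $c$ with no root in $i\mathbb Z$. Thus $f$ has no poles and is constant. This argument includes local operators, and $\D_2$ is not local, so (C) follows. In particular, for $n\ge3$ no choice of a second structure can be weakly nonlocal.

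Now let $G$ have rank $r$, with $1\le r<n$ and $n\ge3$. We may take $G=I_r\oplus0$. Let $\D=BD^m\di+\cdots$ be any formal solution of (\ref{noether}). Its leading coefficient satisfies
\begin{equation}
T(B)=pu^\top GB+BGup^\top\,.\label{lead}
\end{equation}
By (\ref{tau}) and the Lemma, $B$ corresponds to a tensor $\theta\in E\otimes E$, $E=\tau^\perp$, that is invariant under all $a\wedge b$ with $a,b\in E$. The radical $E_0$ of $E$ has dimension $n-r$, and $\pi E_0=\ker G$. For $0\ne a\in E_0$ and $b^\flat=\langle b,\cdot\rangle$, invariance reads
\[
a\otimes\theta(b^\flat,\cdot)+\theta(\cdot,b^\flat)\otimes a=0\,.
\]
Hence $\theta(b^\flat,\cdot)=-\theta(\cdot,b^\flat)=\kappa(b)a$ for a linear form $\kappa$. If $\dim E_0\ge2$, two independent choices of $a$ force $\kappa=0$. If $\dim E_0=1$, then $r\ge2$ and $\kappa$ is an $so(r)$-invariant linear form on $E/E_0$, so again $\kappa=0$. Thus $GB=BG=0$. By (\ref{lead}) and the Lemma, $B$ is constant.

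Each such leading term belongs to a solution annihilated by $G$. Indeed, put $u_{r+1}=0$ in the nondegenerate system with $r+1$ components. Its operators $\ell$ and $\Lambda$ become block diagonal. The last diagonal entry $\Lambda_0=D^{-1}+\cdots$ of $\Lambda$ therefore commutes with $T-\di$. By (\ref{rules}), $B\Lambda_0^{-m}\di$ solves (\ref{noether}) for the singular $G$. Subtracting these solutions order by order gives $G\D=0$. A Hamiltonian form would then force $Gu_t=0$, contrary to (\ref{ev}). This proves (D).

It remains to construct the charges in (A), again for $G=I$. By (\ref{rules}), equation (\ref{sp}) is equivalent to $s_t=\Omega s+(vs)_x$. This is the zero-curvature condition $\partial_t\mathbb A_1-\partial_x\mathbb A_0+[\mathbb A_1,\mathbb A_0]=0$ for the $so(n+2,\CC)$-valued fields
\begin{equation}
\mathbb A_1=(0,\lambda s)\,,\qquad \mathbb A_0=(\Omega,\ \lambda^{-1}e+\lambda vs)\,,\label{lax}
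\end{equation}
an orthogonal counterpart of the matrix Lax pair of \cite{DM}. Following the standard Riccati method, we consider
\begin{equation}
m_x=\lambda(s-hm)\,,\qquad h=s\cdot m\,.\label{riccati}
\end{equation}
The map $m\mapsto s-(s\cdot m)m$ vanishes at $\tau$, where its derivative $-\rho(I+\tau\tau^\top)$ is invertible. So (\ref{riccati}) has a unique formal solution $m=\tau+\sum_{k\ge1}m_k\lambda^{-k}$, with coefficients in $\mathcal V$. Let a tilde denote $\lambda\to-\lambda$, and put
\[
d=1+m\cdot\tilde m\,,\qquad w=\frac{m+\tilde m}{d}=\sum_{k\ge0}w_k\lambda^{-2k}\,,\qquad W=\frac{m\wedge\tilde m}{d}\,.
\]
Equation (\ref{riccati}) gives $d_x=\lambda(\tilde h-h)d$. Differentiating $w$ and $W$, and varying (\ref{riccati}), we then obtain
\begin{equation}
w_x=-\lambda Ws\,,\qquad W_x=\lambda\,s\wedge w\,,\qquad \delta h=w\cdot\delta s-\frac1\lambda\Big(\frac{\tilde m\cdot\delta m}{d}\Big)_x\,.\label{res}
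\end{equation}

Write $h=\sum h_j\lambda^{-j}$ and define
\[
H_{-k}=-\int dx\,h_{2k}\,,\qquad X_k=\frac{\delta H_{-k}}{\delta u}\,,\qquad K_k=\pi w_k\,.
\]
By (\ref{res}), $X_k$ consists of the last $n$ components of $w_{k,x}$. Since $s\cdot w_x=0$, we have $\pi^\top X_k=w_{k,x}$. We use $w$ and $W$ as the primitives in $\D_2=\pi\di\pi^\top$ and in (\ref{AA}). This yields $K_0=0$ and the local bi-Hamiltonian flows
\begin{equation}
u_{t_k}=K_k=\D_2X_k=\D_1X_{k-1}\,,\qquad k\ge1\,.\label{lenard}
\end{equation}
The first members are
\[
H_0=-\int dx\,\rho\,,\qquad H_{-1}=\int dx\,\frac{\rho^2\,p_x\cdot p_x-(p\cdot p_x)^2}{2\rho^5}\,,\qquad K_1=\Big(\frac{u_{xx}}{\rho^3}\Big)_x\,.
\]
Linearizing (\ref{riccati}) at $p=0$ shows that the linear part of $X_k$ is $\partial^{2k+2}u$. The charges are therefore linearly independent.

Let $\equiv$ denote equality modulo total $x$-derivatives. From (\ref{res}), $s\cdot w_x=0$ and $\Omega_x=s\wedge e$, we get
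\[
h_t\equiv w\cdot s_t\equiv w\cdot\Omega s=\frac{\tr(W_x\Omega)}{2\lambda}\equiv-\frac{e\cdot Ws}{\lambda}=\frac{(e\cdot w)_x}{\lambda^2}\equiv0\,,
\]
so every $H_{-k}$ is conserved. If a prime denotes replacing $\lambda$ by $\mu$, then
\[
0\equiv\tfrac12\tr(WW')_x=-\frac\lambda\mu\,w\cdot w'_x-\frac\mu\lambda\,w'\cdot w_x\equiv\Big(\frac\lambda\mu-\frac\mu\lambda\Big)\,w_x\cdot w'\,.
\]
Multiplication by $\mu^{-2}-\lambda^{-2}$ is injective on power series in $\lambda^{-1},\mu^{-1}$, so $w_x\cdot w'\equiv0$. Its coefficients give $\int dx\,X_j\cdot K_k=0$ for all $j,k$. By (\ref{lenard}), this is involution for both brackets, and (A) is proved.

To summarize, the system (\ref{sp}) with $G\ne0$ is bi-Hamiltonian exactly when $\det G\ne0$ or $n=2$, the case $n=2$ being due to \cite{BS}. In the remaining cases it has no Hamiltonian form. For nondegenerate $G$, the Hamiltonian structures are parametrized by one rational function, and a local one exists only for one or two components. For the scalar SP equation, Brunelli's pair generates every structure, and every recursion operator is a rational function of the one found by Sakovich and Sakovich. The uniqueness and nonexistence statements concern rational operators with coefficients in $\F$; coefficients that involve further nonlocal variables are not covered.

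\end{document}
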